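\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\lines}{\mathcal{L}}

\begin{document}

\title{A short proof of the proto-inverse Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katz and Silier showed that if $N$ lines and $N$ points have nearly $N^{4/3}$ incidences, then a large part of the configuration is produced by an explicit recipe with $O(N^{1/3})$ parameters. They proved the same for unit circles. We give one short proof of both results. It quotes only the Szemer\'edi--Trotter bound and the crossing number inequality. The new step is a symmetry argument with three points of the configuration, which shows that two bushes cut a large part of the point set evenly.
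\end{abstract}

\section{Introduction}

For a set $\lines$ of curves and a set $\pts$ of points in $\RR^2$, let $I(\lines,\pts)$ be the set of incidences, meaning pairs $(l,p)\in\lines\times\pts$ with $p\in l$. Lines and unit circles obey the same incidence bound.

\begin{thm}[Szemer\'edi--Trotter \cite{ST}; Spencer--Szemer\'edi--Trotter \cite{SST}]\label{ST}
If $\lines$ is a finite set of lines, or a finite set of unit circles, and $\pts$ is a finite set of points, then
$$|I(\lines,\pts)|=O\big(|\lines|^{2/3}|\pts|^{2/3}+|\lines|+|\pts|\big).$$
\end{thm}

For $N$ lines and $N$ points the bound $O(N^{4/3})$ is attained, but the examples have not been classified.

\bigskip

\noindent{\bf Inverse problem.} Describe the configurations of at most $N$ lines and $N$ points with at least $N^{4/3}/K$ incidences, where $K$ is at most a small power of $N$.

\bigskip

The corresponding question for unit circles comes from the unit distance problem of Erd\H{o}s \cite{E}.

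Katz and Silier \cite{KS} gave a partial answer to both questions, which they call a \emph{proto-inverse theorem}. It concerns the following recipe. Two pencils of $N^{1/3}$ lines form a grid. Another $N^{1/3}$ lines cross each other in one strip of the grid. Joining the crossing points that share a cell gives a set of lines, and the points are read off from these lines. Section \ref{recipeSection} has the details.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds for $2\le K\le N^c$. The recipe takes a list $A$ of $O(N^{1/3})$ parameters. When it succeeds, it produces a set of lines $\lines(A)$ and a set of points $\pts(A)$, each of size between $N/K^C$ and $N$. For any sets $\lines$ and $\pts$ of at most $N$ lines and $N$ points with $|I(\lines,\pts)|\ge N^{4/3}/K$, there is a successful $A$ with
$$|I(\lines\cap\lines(A),\,\pts\cap\pts(A))|\ge N^{4/3}/K^{C}.$$
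The same holds with unit circles in place of lines.
\end{thm}

With $K=N^{\epsilon}$ this is the main result of \cite{KS} (Theorems 1.4, 4.1 and 5.28 there). Our proof loses no logarithms, so for bounded $K$ it recovers a positive proportion of the incidences.

The difficulty is to find two points of $\pts$ whose \emph{bushes}, the lines of $\lines$ through them, cut most of a large subset of $\pts$ into cells of about $N^{1/3}$ points. For this one needs a typical line to have few points between consecutive lines of a bush. In \cite{KS} this is shown by superimposing a bush on a random cell decomposition, controlling the cells with the complexity bounds of \cite{CEGSW}, and sorting the lines by how fast they cross a sector. The argument is then redone for circles.

We compare the two bushes with each other instead. Suppose that lines typically have $k$ points in a sector of either bush. The points of a sector lie on about $N^{1/3}$ lines, so a cell has at most about $kN^{1/3}$ points. But a cell in which typical lines are $k$-rich needs $k^2N^{1/3}$ points, by Theorem \ref{ST}. So $k$ is small. To get the same $k$ on both sides of this comparison, we take three points and use the least of the six multiplicities they define. This is Theorem \ref{three}. The argument uses only the ordering of curves, so it covers lines and circles together.

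Several ingredients are borrowed. The recipe and the terminology are from \cite{KS}. So are the ideas of finding organizing points by counting crossings in dual cells, of bounding a cell by means of the lines that cover a sector, and of localizing circles. The graph of consecutive points is Sz\'ekely's \cite{S}. Lemma \ref{levels} is a simplified form of Matou\v{s}ek's construction of cuttings from levels \cite{M1}. We prove everything we use from these sources.

Among related results, Currier, Solymosi and Yu \cite{CSY} show that a positive proportion of a sharp example has boundedly many degrees of freedom once its incidence graph is given. The recipe is not given that graph. Pach, Raz and Solymosi \cite{PRS} prove a different structure theorem for unit distances. A recent preprint of OpenAI \cite{OAI} lowers the exponent $4/3$ for unit distances by a much longer argument, which makes the circle case of Theorem \ref{main} vacuous for small enough $c$. We use none of these results.

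\section{Extremal examples and cell decompositions}\label{cellSection}

Put $n=N^{1/3}$. We write $X\lesssim Y$ if $X=O(Y)$, and $X\lessapprox Y$ if $X\le K^{O(1)}Y$, with absolute constants in both cases. Throughout, $2\le K\le N^c$, with $c$ so small that each power of $K$ that occurs is much smaller than $n$.

We work with one of two families of curves. Fix intervals $U,V$ and a function $F$ on $U\times V$, where either
\begin{itemize}
\item $F(x,a)=ax$ and $U=V=\RR$, or
\item $F(x,a)=\sqrt{1-(x-a)^2}$ and $|x-a|<1$ on $U\times V$.
\end{itemize}
A \textbf{point} is an element $(x,y)$ of $U\times\RR$. A \textbf{curve} is a graph $y=F(x,a)-b$ over $U$, with $a\in V$ and $b\in\RR$, and we call $a$ its \textbf{slope}. So the curves are nonvertical lines or upper arcs of unit circles, and Theorem \ref{ST} applies to them.

In both cases $\partial_x\partial_aF>0$, so the difference of two curves with distinct slopes is strictly monotone. Hence two curves meet at most once, and cross where they meet. Also $F(x,a)=F(a,x)$, which gives a duality exchanging $U$ and $V$. The curve $l$ with parameters $a,b$ becomes the point $l^*=(a,b)$, and the point $p=(x,y)$ becomes the curve $p^*$ given by $b=F(x,a)-y$. Then $p$ is above, on or below $l$ exactly when $l^*$ is above, on or below $p^*$. In particular two points lie on at most one curve.

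\begin{defn}[Extremal configuration]\label{extremal}
A pair $(\lines,\pts)$ of at most $N$ curves with distinct slopes and at most $N$ points is \textbf{extremal} if $|I(\lines,\pts)|\ge n^4/K$.
\end{defn}

Theorem \ref{ST} gives the opposite bound $|I(\lines,\pts)|\lesssim n^4$. We will also apply that theorem cell by cell.

\begin{lem}\label{cellST}
Let $|\pts|\le N$ and $J\subset I(\lines,\pts)$. Suppose the points occurring in $J$ are partitioned into cells of at most $z$ points, and there are at most $T$ pairs $(l,Z)$ such that $l$ has an incidence of $J$ in the cell $Z$. Then
$$|J|\lesssim T^{2/3}(Nz)^{1/3}+T+N.$$
\end{lem}

\begin{proof}
Let $T_Z$ count the pairs with a given $Z$. Theorem \ref{ST} and H\"older's inequality give
$$|J|\lesssim\sum_Z\big(T_Z^{2/3}|Z|^{2/3}+T_Z+|Z|\big)\le T^{2/3}\Big(\sum_Z|Z|^2\Big)^{1/3}+T+N,$$
and $\sum_Z|Z|^2\le Nz$.
\end{proof}

An \textbf{edge} of $(\lines,\pts)$ is the closed arc of a curve of $\lines$ between two consecutive points of $\pts$. The next lemma is the only auxiliary decomposition we need.

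\begin{lem}\label{levels}
Let $\lines$ be a set of at most $N$ curves, let $\pts$ be a set of at most $N$ points with distinct $x$-coordinates, and let $m$ be a positive integer. Then $\pts$ can be partitioned into groups of at most $m$ points so that at most $4N^{3/2}m^{-1/2}$ edges join different groups.
\end{lem}

\begin{proof}
Let $\lambda(q)$ be the number of curves of $\lines$ passing strictly below the point $q$. Put $w=\lceil\sqrt{Nm}\,\rceil$ and choose $\theta\in\{0,\dots,w-1\}$ at random. The sets on which $\lfloor(\lambda+\theta)/w\rfloor$ is constant will be called bands. If $c(e)$ other curves meet an edge $e$, then the values of $\lambda$ on $e$ lie in an interval of length $c(e)$. So $e$ fails to lie in one band with probability at most $c(e)/w$. A curve meets at most two edges of any other curve, so $\sum_e c(e)\le 2N^2$. Fix $\theta$ so that all but $2N^2/w$ edges lie in one band.

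In each band, list the points of $\pts$ from left to right and split them into groups of $m$, the last possibly smaller. Separate consecutive groups by a vertical line that avoids $\pts$ and all crossings of $\lines$. This takes at most $N/m$ vertical lines in total. The curves meet such a line at distinct values of $\lambda$, so at most $w$ edges cross it within the band it was drawn for. The number of edges joining different groups is therefore at most $2N^2/w+wN/m\le4N^{3/2}m^{-1/2}$.
\end{proof}

\section{Organizing points and the two bush cell decomposition}\label{bushSection}

\begin{defn}
A \textbf{bush} is a finite set of curves through a common point, ordered by slope. A \textbf{sector} is the set of points lying strictly between two consecutive curves of a bush, which are its \textbf{sides}. Given two bushes, a \textbf{cell} is the intersection of a sector of the first with a sector of the second.
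\end{defn}

To the right of the common point the curves of a bush are stacked in order of slope, and to the left in the reverse order. So the sectors are disjoint and avoid the curves of the bush. We use the following observation several times:
\begin{equation}\label{fewcells}
\text{a curve meets at most $t+1$ cells whose sectors have all their sides among $t$ given curves.}
\end{equation}
Indeed, a curve of either bush meets no cell. Any other curve is cut by the sides into at most $t+1$ open arcs, and each arc lies inside or outside each of the sectors in question.

Fix an extremal configuration $(\lines,\pts)$. The bush of a point $o\in\pts$ consists of all curves of $\lines$ through $o$. Set
$$m=\lceil256K^2n\rceil,\qquad D=C_1K^3n,$$
where $C_1$ is a large absolute constant. Apply Lemma \ref{levels} to the dual configuration. This partitions $\lines$ into \textbf{classes} of at most $m$ curves, so that at most $n^4/(4K)$ dual edges join different classes.

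\begin{defn}
For $o,p\in\pts$, we say that $o$ \textbf{organizes} $p$ if the bush of $o$ has at most $D$ curves, $p$ lies in a sector of $o$ whose two sides belong to the same class, and $p$ lies on two curves of that class. We fix one of these two curves and call it $l(o,p)$.
\end{defn}

The point $o$ is the intersection of two curves in the class of $l(o,p)$. Therefore
\begin{equation}\label{fibre}
\text{for given $p$ and $l$, at most $m^2$ points $o$ satisfy $l(o,p)=l$.}
\end{equation}

To find many organized pairs we use the crossing number inequality \cite{ACNS,L}, in the form of \cite[Section 4.3]{M2}.

\begin{lem}\label{crossing}
A drawing of a simple graph with $v$ vertices and $e$ edges has at least $e^3/(64v^2)-v$ crossings. A point where several edges cross is counted once for each pair of them.
\end{lem}

\begin{lem}\label{organized}
There are $\gtrsim N^2/K^3$ pairs $(o,p)$ such that $o$ organizes $p$.
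\end{lem}

\begin{proof}
There are at least $n^4/K-N$ dual edges, so at least $n^4/(2K)$ of them have both ends in one class. Suppose the class $S$ has $v_S$ members and spans $e_S$ dual edges. By Lemma \ref{crossing} and H\"older's inequality, the number of crossings between dual edges of the same class is at least
$$\sum_S\Big(\frac{e_S^3}{64v_S^2}-v_S\Big)\ge\frac{(\sum_Se_S)^3}{64N^2}-N\gtrsim\frac{N^2}{K^3}.$$
Consider one such crossing, between an edge of $o^*$ and an edge of $p^*$. These two curves meet only once, so different crossings give different pairs $\{o,p\}$. The ends of the first edge are dual to consecutive curves in the bush of $o$. They lie on opposite sides of $p^*$, so $p$ is in the sector between these curves. The ends of the second edge are dual to two curves through $p$. All four curves are in one class.

Thus $o$ organizes $p$ unless its bush has more than $D$ curves. Only $O(n^4/D)$ points have such a bush. They belong to $O(N^2/(C_1K^3))$ pairs, which is less than half of our count when $C_1$ is large.
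\end{proof}

Suppose $o$ organizes $p$, and $l\in\lines$ passes through $p$. Let $\mu(o,p,l)$ be the number of points of $\pts$ on $l$ that lie in the same sector of $o$ as $p$. For $o_1,o_2\in\pts$ define
$$Q(o_1,o_2,k)=\{p:\ o_1\text{ and }o_2\text{ organize }p,\ \ \mu(o_1,p,l(o_2,p))<k\}.$$
As $p$ ranges over the points of this set in one cell of the bushes of $o_1$ and $o_2$, the curves $l(o_2,p)$ stay in one class. Each of them has fewer than $k$ points of $\pts$ in the cell. Hence
\begin{equation}\label{cellsize}
\text{each cell contains at most $km$ points of $Q(o_1,o_2,k)$.}
\end{equation}
We now come to the main step, which says that this set is often large with $k$ small.

\begin{thm}\label{three}
Let $\kappa=C_2K^{42}$, where $C_2$ is a large absolute constant. Then
$$\sum_{o_1,o_2\in\pts}|Q(o_1,o_2,\kappa)|\gtrsim N^3/K^9.$$
\end{thm}

\begin{proof}
By Lemma \ref{organized} and convexity, there are $\gtrsim N^4/K^9$ quadruples $(p,o_1,o_2,o_3)$ in which each $o_i$ organizes $p$. Repetitions are allowed. For such a quadruple consider the six numbers
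$$\mu_{ij}=\mu(o_i,p,l(o_j,p)),\qquad i\ne j.$$
Some permutation of $o_1,o_2,o_3$ makes $\mu_{12}$ the least of them. So at least a sixth of the quadruples satisfy
\begin{equation}\label{least}
\mu_{12}\le\mu_{13}\quad\text{and}\quad\mu_{12}\le\mu_{23}.
\end{equation}
We show that few of these have $\mu_{12}$ large.

Fix $o_1,o_2$ and $1\le k\le N$. Let $J$ be the set of incidences $(l,p)$ with
$$p\in Q(o_1,o_2,2k),\qquad\mu(o_1,p,l)\ge k,\qquad\mu(o_2,p,l)\ge k.$$
A quadruple satisfying \eqref{least} and $k\le\mu_{12}<2k$ has $(l(o_3,p),p)\in J$. By \eqref{fibre}, there are at most $m^2|J|$ such quadruples with the given $o_1,o_2$.

Let $l\in\lines$ contain $h$ points of $\pts$. Each bush has at most $h/k$ sectors containing $k$ or more of these points, and these sectors have at most $4h/k$ sides altogether. By \eqref{fewcells}, the incidences of $J$ on $l$ lie in at most $4h/k+1$ cells. There are no such incidences unless $h\ge k$, so the number of cells is at most $5h/k$. Summing over $l$, we may apply Lemma \ref{cellST} with $T\lesssim n^4/k$ and, by \eqref{cellsize}, with $z=2km$. This gives
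$$|J|\lesssim\Big(\frac{n^4}{k}\Big)^{2/3}(Nkm)^{1/3}+\frac{n^4}{k}+N\lesssim\frac{Kn^4}{k^{1/3}}.$$

Now sum $m^2|J|$ over $o_1,o_2$ and over $k=\kappa,2\kappa,4\kappa,\dots$ up to $N$. The number of quadruples satisfying \eqref{least} and $\mu_{12}\ge\kappa$ is
$$\lesssim K^5N^4\kappa^{-1/3}=C_2^{-1/3}N^4/K^9.$$
For large $C_2$ this leaves $\gtrsim N^4/K^9$ quadruples with $\mu_{12}<\kappa$. Each has $p\in Q(o_1,o_2,\kappa)$, and there are at most $N$ choices of $o_3$.
\end{proof}

\begin{thm}[Two bush cell decomposition]\label{twobush}
There are $o_1,o_2\in\pts$ whose bushes have at most $D$ curves, a set $Q\subset\pts$ contained in the union of their cells, and a set $J\subset I(\lines,Q)$ with $|J|\gtrsim n^4/K^{22}$, such that:
\begin{enumerate}
\item[(i)] each cell contains at most $\kappa m$ points of $Q$;
\item[(ii)] each curve has at most $\kappa$ incidences of $J$ in each sector of $o_1$;
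\item[(iii)] for each sector of $o_1$ there is a set of at most $m$ curves such that every point of $Q$ in the sector lies on two of them.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{three} and the Cauchy--Schwarz inequality over the pairs $(p,o_1)$, there are $\gtrsim N^4/K^{18}$ quadruples with $p\in Q(o_1,o_2,\kappa)\cap Q(o_1,o_3,\kappa)$. Fix $o_1,o_2$ occurring in $\gtrsim N^2/K^{18}$ of them. Let $Q=Q(o_1,o_2,\kappa)$, and let $J$ be the set of the resulting incidences $(l(o_3,p),p)$. By \eqref{fibre}, $|J|\gtrsim N^2/(K^{18}m^2)\gtrsim n^4/K^{22}$. Property (i) is \eqref{cellsize}. Property (ii) holds because $\mu(o_1,p,l)<\kappa$ for all $(l,p)\in J$. Property (iii) holds because $o_1$ organizes every point of $Q$.
\end{proof}

\section{The proto-inverse Szemer\'edi--Trotter theorem}\label{recipeSection}

We now state the recipe precisely. Let $C_0$ be a large absolute constant. The list $A$ consists of
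\begin{itemize}
\item two bushes $B_1,B_2$ of at most $n$ curves each, and a sector $\sigma$ of $B_1$;
\item a set $S$ of at most $n$ \textbf{structuring curves};
\item positive integers $t,u\le K^{C_0}n$ and $d,j\le N$, with $d\ge2$.
\end{itemize}
This makes $O(N^{1/3})$ parameters. Below, cells are those of $B_1$ and $B_2$.

\medskip

\noindent\emph{Step 1: curves.} Mark the points of $\sigma$ where two curves of $S$ cross. In each cell with at most $t$ marked points, take all curves through two marked points. These form $\lines(A)$. The recipe fails if there are more than $N$ of them.

\medskip

\noindent\emph{Step 2: points.} Call a point \emph{rich} if it lies on at least $d$ curves of $\lines(A)$. Call a cell \emph{light} if it has at most $u$ rich points and meets at most $u^2$ curves of $\lines(A)$. List all cells lexicographically and split the list into blocks of $\lfloor N/u\rfloor$, the last possibly shorter. The rich points in the light cells of the $j$th block form $\pts(A)$. Thus $|\pts(A)|\le N$.

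\medskip

\noindent\emph{Step 3: test.} Call a cell \emph{structured} if at least $n^2/K^{C_0}$ curves of $\lines(A)$ pass through two points of $\pts(A)$ in it. The recipe succeeds if at least $n^2/K^{C_0}$ cells are structured.

\medskip

A successful output has $\gtrapprox n^4$ incidences. By Theorem \ref{ST} it has $\gtrapprox N$ curves and $\gtrapprox N$ points.

\begin{thm}\label{recipe}
For every extremal configuration $(\lines,\pts)$ there is a successful $A$ with
$$|I(\lines\cap\lines(A),\pts\cap\pts(A))|\gtrapprox n^4.$$
\end{thm}

\begin{proof}
Take $o_1,o_2,Q,J$ from Theorem \ref{twobush}. What remains is pigeonholing. None of the constants below depends on $C_0$, which is chosen last.

\medskip

\noindent\emph{The grid.} Let $r=\lfloor\min(n,|J|/(6N))\rfloor\gtrapprox n$ and $M=\lceil D/(r-1)\rceil\lessapprox1$. Form $B_i$ from the bush of $o_i$ by keeping its first curve, every $M$th curve after that, and its last curve. Then $|B_i|\le r$, each old sector lies in a new one, and each new sector contains at most $M$ old ones. From now on sectors and cells are those of $B_1$ and $B_2$. Each cell has at most $z=M^2\kappa m\lessapprox n$ points of $Q$. By \eqref{fewcells}, each curve meets at most $3r$ cells.

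A \emph{chord} is a pair $(l,Z)$ such that $l$ has at least two incidences of $J$ in the cell $Z$. We fix two of the corresponding points as its \emph{ends}. Since the ends determine $l$, each cell has at most $z^2$ chords.

At most $3rN\le|J|/2$ incidences of $J$ are alone on their curve in their cell. By (ii), a curve has at most $M\kappa$ incidences of $J$ in a sector of $B_1$. So if $h(l)$ is the number of sectors of $B_1$ in which $l$ has a chord, then
$$H:=\sum_{l\in\lines}h(l)\ge\frac{|J|}{2M\kappa}\gtrapprox n^4.$$
The curves with $h(l)\ge H/(2N)$ contribute at least half of this sum, and $B_1$ has at most $n$ sectors. So we can choose a sector $\sigma$ and a set $\lines_1\subset\lines$ of $\gtrapprox N$ curves, each having a chord in $\sigma$ and $\gtrapprox n$ chords in total.

\medskip

\noindent\emph{The curves.} By (iii), there is a set $S_0$ of at most $Mm\lessapprox n$ curves such that every point of $Q$ in $\sigma$ is a crossing point of $S_0$. At most $|S_0|^2/t$ cells contain more than $t$ crossing points of $S_0$, and these cells have at most $z^2|S_0|^2/t\lessapprox n^4/t$ chords. Choose $t$ with $n\le t\lessapprox n$ so that this is at most $|\lines_1|/2$. Then half of the curves of $\lines_1$ have a chord in a cell of $\sigma$ with at most $t$ crossing points.

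Let $S$ be a random subset of $S_0$ of size $\min(|S_0|,\lfloor\sqrt{N/t}\rfloor)$. Then $|S|\le n$ and $|S|/|S_0|\gtrapprox1$. Step 1 produces at most $t|S|^2\le N$ curves. The two ends of a chord in $\sigma$ are marked as soon as at most four particular curves of $S_0$ belong to $S$, which has probability $\gtrapprox1$. So we can fix $S$ for which $\lines_2=\lines_1\cap\lines(A)$ has $\gtrapprox N$ curves.

\medskip

\noindent\emph{The points.} The curves of $\lines_2$ have $H_2\gtrapprox n^4$ chords, and from here on we consider only these. Let $d=\lceil H_2/(2N)\rceil\gtrapprox n$. A point that is not rich is an end of at most $d-1<H_2/(2N)$ chords. So at least $H_2/2$ chords have two rich ends.

By Theorem \ref{ST}, the number $R$ of rich points satisfies $R\lesssim N^2/d^3+N/d\lessapprox N$. At most $R/u+3rN/u^2$ cells are not light, so they have $\lessapprox n^5/u+n^6/u^2$ chords. Choose $u\lessapprox n$ so that they have at most $H_2/4$. There are at most $n^2$ cells, and hence $\lessapprox1$ blocks. So for some $j$, the light cells of the $j$th block have $\gtrapprox n^4$ chords with two rich ends.

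Each of these chords has its curve in $\lines\cap\lines(A)$ and its ends in $\pts\cap\pts(A)$. Different chords give different incidences, which proves the stated bound. Finally, the chords lie in at most $n^2$ cells, with at most $z^2\lessapprox n^2$ in each. So $\gtrapprox n^2$ cells have $\gtrapprox n^2$ of them, and the recipe succeeds if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for lines]
A generic projective transformation keeps the points of $\pts$ finite and makes the lines of $\lines$ nonvertical with distinct slopes. Apply Theorem \ref{recipe} to the image. Add the eight parameters of the transformation to $A$, and pull the output back. Whatever lands at infinity can be discarded, since it accounts for at most $2N$ incidences and does not belong to $\lines$ or $\pts$.
\end{proof}

\begin{rmk}
The recipe in \cite[Section 4]{KS} does not say how to choose the structuring points of a cell. Step 2 supplies a rule, and its blocks serve only to keep $|\pts(A)|\le N$. As in the proof given there, a cell counts as structured when a dense subset of the lines crossing it is. The other tests in \cite{KS} follow from ours. A structured cell is light, so it meets $n^2$ curves up to a factor $K^{O(1)}$. Also, the $\gtrapprox N$ curves of $\lines(A)$ come from at most $n$ cells with at most $t$ marked points each, so $\gtrapprox n$ cells of $\sigma$ have $\gtrapprox n$ marked points.

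For lines, \cite{KS} uses an axis-parallel grid with $\sigma$ as its first strip, and we can arrange this too. The points $o_1,o_2$ are distinct, since otherwise (i) would give $|Q|\lessapprox n^2$, too few for $J$. Delete the $\lessapprox n^2$ points of $Q$ in sectors that contain or border the line $o_1o_2$. By Theorem \ref{ST} this costs $\lessapprox n^{10/3}$ incidences. Send $o_1$ and $o_2$ to the vertical and horizontal points at infinity. The other sectors become strips, and the proof of Theorem \ref{recipe} applies unchanged. At least half of the chords of $\lines_2$ lie in $\sigma$ or on one fixed side of it. Drop the strips on the other side before choosing $d,u,j$, and reflect if necessary.
\end{rmk}

\section{Extremal configurations in the unit distance problem}

Theorem \ref{recipe} already covers arcs of unit circles, so we only have to pass from circles to arcs.

\begin{proof}[Proof of Theorem \ref{main} for unit circles]
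Suppose at most $N$ unit circles and $N$ points have at least $n^4/K$ incidences. Call an incidence \emph{upper} if the vector from the center to the point is within $30^\circ$ of straight up. After a random rotation, an incidence is upper with probability $1/6$. So we can rotate in such a way that at least a sixth of the incidences are upper and the centers have distinct $x$-coordinates.

Let $U_i=[i/8,(i+1)/8)$. In an upper incidence, the $x$-coordinates of the point and the center differ by at most $1/2$. They therefore lie in $U_i$ and $U_{i+s}$ for some integers $i,s$ with $|s|\le4$. Fix the most popular value of $s$. Let $I_i$ count the upper incidences between points over $U_i$ and centers over $U_{i+s}$, and let $N_i$ be the total number of these points and centers. Then $\sum_iN_i\le2N$, and $I_i\lesssim N_i^{4/3}$ by Theorem \ref{ST}. Hence
$$\frac{n^4}{K}\lesssim\sum_iI_i\le\big(\max_iI_i\big)^{1/4}\sum_iI_i^{3/4}\lesssim\big(\max_iI_i\big)^{1/4}N,$$
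and some $i$ has $I_i\gtrsim n^4/K^4$.

Take $U=U_i$ and $V=U_{i+s}$, so that $|x-a|<5/8$ on $U\times V$. Keep the points over $U$, and the upper arcs over $U$ of the circles with centers over $V$. They form an extremal configuration in the sense of Definition \ref{extremal}, with $O(K^4)$ in place of $K$. Apply Theorem \ref{recipe}, add the rotation and the integers $i,s$ to $A$, complete the output arcs to unit circles, and rotate back.
\end{proof}

\end{document}
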